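\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{remas}[theo]{Remarks}
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\A{{\bf A}}\def\P{{\bf P}}\def\G{{\bf G}_m}
\def\calo{{\mathcal O}}\def\X{{\mathcal X}}
\def\pic{{\rm Pic}\,}\def\spec{{\rm Spec}\,}\def\inv{{\rm inv}}\def\dv{{\rm div}}

\title{Reciprocity laws and rational points over $p$-adic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small {\bf Abstract.} Let $K$ be the function field of a curve over a $p$-adic field. Harari and Szamuely used cohomology classes of degree 3 to define an obstruction to the Hasse principle over $K$, and proved that it is the only one for torsors under tori. We show that, locally for the Zariski topology, it is the only one for every $K$-variety. On subvarieties of tori it cuts out the rational points themselves, up to congruence. We also determine which coefficients are needed: those of $p$-power order suffice, and no family of coefficients whose orders have bounded $p$-part does. The second assertion is proved, over every $K$, by a curve of genus one coming from a Kummer surface.}

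\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a finite extension of $\Q_p$, and $K$ the function field of a smooth projective geometrically integral $k$-curve $X$. Completing $K$ at the closed points $v$ of $X$ gives a set of adelic points $Y(\A_K)$ for each $K$-variety $Y$. Harari and Szamuely \cite{hs} consider the pairings
\begin{equation}\label{pairing}
Y(\A_K)\times H^3(Y,\mu_n^{\otimes2})\to\Q/\Z,\qquad ((x_v),\alpha)\mapsto\sum_v\inv_v\,\alpha(x_v).
\end{equation}
They vanish on rational points, and so define a {\em reciprocity obstruction} analogous to that of Manin. It is shown in \cite{hs} that this obstruction accounts for all failures of the Hasse principle on torsors under tori and, when $X$ has good reduction, under certain reductive groups. Later work has dealt with weak approximation \cite{hss}, with further homogeneous spaces \cite{linh}, with reciprocity laws on integral models (\cite{ctps}, \cite{witt}) and with comparisons between obstructions \cite{tian}. The sufficiency theorems in these papers concern varieties closely tied to linear algebraic groups.

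We ask here whether these reciprocity laws decide the existence of rational points on an arbitrary variety. Over number fields the Brauer--Manin obstruction does not, even when applied to \'etale covers \cite{poonen}. This led Corwin and Schlank \cite{cs} to apply it to the members of a Zariski open covering. We borrow their idea, and over $K$ we obtain an unconditional answer.

For a supernatural number $N$, denote by $Y(\A_K)^N$ the set of adelic points orthogonal to $H^3(Y,\mu_n^{\otimes2})$ for all integers $n$ dividing $N$. We write $Y(\A_K)^\infty$ when all $n$ are allowed. Two adelic points will be called {\em congruent} if they have the same reduction at almost all $v$. The first result passes from torsors under tori to all their subvarieties.

\begin{theo}\label{A}{\rm (= Theorem \ref{subtori})}
Let $Y$ be a $K$-variety which over $\overline K$ is isomorphic to a locally closed subvariety of a torus. Every point of $Y(\A_K)^\infty$ is congruent to a unique point of $Y(K)$.
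\end{theo}

For integral points of curves in tori over number fields, a statement of this kind was conjectured by Harari and Voloch \cite{hv1}. They proved related results over global function fields in \cite{hv2}, using Artin--Schreier coverings.

Every variety is covered by open subsets to which Theorem \ref{A} applies. On slightly smaller open subsets, one prime is enough.

\begin{theo}\label{B}{\rm (= Theorem \ref{cover})}
Every $K$-variety $Y$ has a finite open covering $(U_i)$ such that $U(\A_K)^{p^\infty}\neq\emptyset$ implies $U(K)\neq\emptyset$ for every locally closed subvariety $U$ of one of the $U_i$. In particular,
$$Y(K)\neq\emptyset\iff U_i(\A_K)^{p^\infty}\neq\emptyset\ \text{ for some }i.$$
\end{theo}

There is no assumption on the geometry of $Y$, on $p$, or on the reduction of $X$. The proofs of these two theorems are short. They rest on the Poitou--Tate sequence of \cite{hss} and on the scarcity of divisible points in semi-abelian varieties over $k$.

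In the study of $p$-adic function fields one often keeps to coefficients of order prime to $p$. Our last result shows that here the $p$-part carries information which all the other primes together cannot supply.

\begin{theo}\label{C}{\rm (= Theorem \ref{bounded})}
Over every $K$ there is a smooth projective curve $Y$ of genus one such that $Y(K)=\emptyset$, but $U(\A_K)^N\neq\emptyset$ for every nonempty open $U\subset Y$ and every supernatural number $N$ not divisible by $p^\infty$.
\end{theo}

Thus Theorem \ref{B} holds with $N$ in place of $p^\infty$ {\em if and only if} $p^\infty$ divides $N$. The same curve satisfies $Y(\A_K)^\infty\neq\emptyset$ (Corollary \ref{proper}), so the covering cannot be omitted either. The construction starts from an isomorphism of elliptic curves over the residue field of $k$ that does not lift. By a lemma of Drinfeld its multiples by powers of $p$ lift to any prescribed finite order. The patching method of Harbater, Hartmann and Krashen \cite{hhk} turns these approximate points into unobstructed adelic points.

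The results have two limitations. The classes we use are infinite in number, and they are in general ramified on a compactification. In particular we do not settle the question, discussed in \cite{witt}, of what unramified classes detect on rationally connected varieties.

\bigskip
\noindent{\bf Notation and conventions.}\smallskip

\noindent{\em Fields.\/} We keep $k$, $X$, $K$ as above and write $\calo$ for the ring of integers of $k$. For a closed point $v$ of $X$, the completion $K_v$ has valuation ring $\calo_v$ and residue field $\kappa(v)$, a finite extension of $k$. A bar over a local element or point denotes its reduction modulo $v$.\smallskip

\noindent{\em Adelic points.\/} A variety is a separated scheme of finite type over a field. A $K$-variety $Y$ extends to a separated scheme $\mathcal Y$ of finite type over a dense open subset of $X$. An adelic point is a family of points $x_v\in Y(K_v)$ with $x_v\in\mathcal Y(\calo_v)$ for almost all $v$. This notion and that of congruence are independent of $\mathcal Y$. Congruent rational points are equal, since $\mathcal Y$ is separated. An {\em id\`ele} is an adelic point of $\G$.\smallskip

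\noindent{\em Invariants.\/} Cohomology is \'etale. The map $\inv_v$ is the residue map $H^3(K_v,\mu_n^{\otimes2})\to H^2(\kappa(v),\mu_n)$ followed by the invariant of local class field theory. It commutes with corestriction, because both maps do. The sum in (\ref{pairing}) is finite, and the invariants of a class in $H^3(K,\mu_n^{\otimes2})$ add up to 0 by Weil reciprocity (\cite{hs}, \S5).

\section{Reciprocity laws for id\`eles}

Say that an id\`ele $a=(a_v)$ is {\em global modulo $n$} if there is $g_n\in K^\times$ such that $a_v\in g_nK_v^{\times n}$ for all $v$. The following lemma is a special case of the comparison between reciprocity and abelian descent made in \cite{tian}.

\begin{lem}\label{kummer}
Let $f$ be an invertible function on a $K$-variety $Y$, and let $(x_v)\in Y(\A_K)^N$. The id\`ele $(f(x_v))$ is global modulo every $n$ dividing $N$.
\end{lem}

\begin{proof}
The Poitou--Tate sequence for the finite module $\mu_n$ (\cite{hss}, Theorem 3.3) contains the exact piece
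$$K^\times/K^{\times n}\to{\prod_v}'K_v^\times/K_v^{\times n}\to{\rm Hom}(H^2(K,\mu_n),\Q/\Z).$$
Here the product is restricted with respect to the units, and the second map sends $(a_v)$ to the homomorphism $\beta\mapsto\sum_v\inv_v(a_v\cup\beta)$. For $a_v=f(x_v)$ this sum is the value of (\ref{pairing}) on the class $f\cup\beta\in H^3(Y,\mu_n^{\otimes2})$, hence it is 0.
\end{proof}

The next proposition replaces the sequence $(g_n)$ by a single function.

\begin{prop}\label{ideles}
Let $a=(a_v)$ be an id\`ele.

\noindent$(1)$ If $a$ is global modulo every $n$, there is $g\in K^\times$ such that $a_v/g$ is a unit with residue $1$ for all $v$.

\noindent$(2)$ If $a$ is global modulo every power of $p$, there are $h\geq1$ and $g\in K^\times$ such that, for all $v$, the element $a_v^h/g$ is a unit whose residue is a root of unity.
\end{prop}

\begin{proof}
Let $n$ run through all positive integers in case (1), and through the powers of $p$ in case (2). The hypothesis is preserved if we raise $a$ to a power or divide it by an element of $K^\times$.

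The degree 0 part of $\pic X$ embeds in the group of $k$-points of the Jacobian. By Mattuck's theorem \cite{mattuck}, the latter is the product of a finite group and a free $\Z_p$-module of finite rank. Hence $\pic X$ has finite torsion, and $\bigcap_n n\,\pic X$ is trivial in case (1) and finite in case (2).

The divisor $\sum_v v(a_v)\,v$ is congruent to $\dv(g_n)$ modulo $n$ for each $n$, so its class lies in this intersection. It is therefore principal in case (1), and has a principal multiple in case (2). We may thus assume that all the $a_v$ are units.

Now $\dv(g_n)=nD_n$ for a divisor $D_n$ whose class is killed by $n$. Let $w$ be the order of the torsion subgroup of $\pic X$ in case (1), and of its $p$-primary part in case (2). Then $wD_{nw}=\dv(b_n)$ for some $b_n\in K^\times$, so that $g_{nw}=c_nb_n^n$ with $c_n\in k^\times$. Consequently $a_v\in c_nK_v^{\times n}$. As $a_v$ and $c_n$ are units, we get
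\begin{equation}\label{constant}
\bar a_v\in c_n\,\kappa(v)^{\times n}\qquad\text{for all }v\text{ and }n.
\end{equation}

Take two closed points $v,v'$, possibly equal, and $k$-embeddings $\iota,\iota'$ of their residue fields in $\bar k$. Let $M$ be the $p$-adic field generated by the two images. By (\ref{constant}), the quotient $\iota(\bar a_v)/\iota'(\bar a_{v'})$ lies in $\bigcap_nM^{\times n}$.

In case (1) this intersection is trivial. All conjugates of all the $\bar a_v$ are then equal to one element of $\bar k$. This element is Galois invariant, so it lies in $k^\times$, and we take it for $g$.

In case (2) the intersection consists of roots of unity. Fix $v'$, and put $h=[\kappa(v'):k]$ and $g=N_{\kappa(v')/k}(\bar a_{v'})$. Taking the product over all $\iota'$ shows that $\bar a_v^h/g$ is a root of unity for every $v$.
\end{proof}

\section{The Hasse principle for subvarieties of tori}

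We first check that orthogonality survives a finite extension $K'|K$. Such a field $K'$ is again the function field of a curve over a $p$-adic field. An adelic point $x=(x_v)$ of $Y$ defines an adelic point $x'$ of $Y_{K'}$, with $x'_w=x_v$ for $w$ above $v$.

\begin{lem}\label{basechange}
If $x\in Y(\A_K)^N$, then $x'\in Y_{K'}(\A_{K'})^N$.
\end{lem}

\begin{proof}
Given $\alpha'\in H^3(Y_{K'},\mu_n^{\otimes2})$, let $\alpha$ be its corestriction to $Y$. Then $\alpha(x_v)$ is the sum of the corestrictions of the $\alpha'(x'_w)$ for $w$ above $v$. Hence $\sum_w\inv_w\,\alpha'(x'_w)=\sum_v\inv_v\,\alpha(x_v)=0$.
\end{proof}

\begin{theo}\label{subtori}
Let $Y$ be a $K$-variety which over $\overline K$ is isomorphic to a locally closed subvariety of a torus. Every point of $Y(\A_K)^\infty$ is congruent to a unique point of $Y(K)$.
\end{theo}

\begin{proof}
Only existence needs proof. Let $x=(x_v)\in Y(\A_K)^\infty$, and assume first that $Y$ is locally closed in $\G^r$ over $K$. Apply Lemma \ref{kummer} and Proposition \ref{ideles} (1) to each coordinate. We find a point $g\in\G^r(K)$ congruent to $x$.

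Over a suitable dense open $V\subset X$, the variety $Y$ extends to a locally closed subscheme $\mathcal Y$ of $\G^r\times V$, and $g$ extends to a section. The locally closed subscheme $g^{-1}(\mathcal Y)$ of the integral curve $V$ contains almost all closed points. It is therefore a dense open subscheme, which means that $g\in Y(K)$.

In general, an embedding in $\G^r$ exists over a finite Galois extension $K'|K$. By Lemma \ref{basechange} and the case just treated, $x'$ is congruent to a point $g\in Y(K')$. Since $x'$ is Galois invariant, it is also congruent to each conjugate of $g$. By uniqueness $g$ is Galois invariant. So $g$ lies in $Y(K)$, and it is congruent to $x$.
\end{proof}

\begin{remas}\rm ${}$

\noindent(1) Congruence cannot be improved to equality. The group $H^3(\G,\mu_n^{\otimes2})$ is generated by constant classes and by cup-products of the coordinate with constant classes. Units of $\calo_v$ with residue 1 are $n$-th powers for all $n$, so every id\`ele made of such units lies in $\G(\A_K)^\infty$.

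\noindent(2) The theorem applies to every locally closed subvariety of a torsor under a $K$-torus. For the torsor itself, Theorem 5.1 of \cite{hs} is more precise as regards existence of points, since it uses locally constant classes only. We shall see in Remark \ref{lc} that these do not suffice for subvarieties.
\end{remas}

\section{The $p$-primary obstruction on arbitrary varieties}

Proposition \ref{ideles} (2) determines an id\`ele only up to roots of unity, which may vary with $v$. We remove this ambiguity by means of additive relations between units.

Fix $t\in K\setminus k$. Call a $K$-variety $U$ {\em small} if it has a locally closed embedding $(f_1,\dots,f_r)$ in an affine space such that the $3r$ functions $f_i$, $f_i-1$, $f_i-t$ are invertible on $U$. Locally closed subvarieties of small varieties are small.

\begin{lem}\label{radicals}
Let $z\in\overline K\setminus\{0,1,t\}$. If $z^m$, $(z-1)^m$ and $(z-t)^m$ lie in $K$ for some $m\geq1$, then $z\in K$.
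\end{lem}

\begin{proof}
Suppose $z$ has a conjugate $z'\neq z$. There are roots of unity $\zeta_0,\zeta_1,\zeta_2$, all different from 1, with
$$z'=\zeta_0z,\qquad z'-1=\zeta_1(z-1),\qquad z'-t=\zeta_2(z-t).$$
Eliminating $z'$ gives $(\zeta_0-\zeta_1)z=1-\zeta_1$ and $(\zeta_0-\zeta_2)z=(1-\zeta_2)t$. The right hand sides are nonzero. The first equation shows that $z$ is algebraic over $\Q$, and the second then shows the same for $t$. This is impossible, as $t$ is transcendental over $k$.
\end{proof}

\begin{prop}\label{small}
If $U$ is small and $U(\A_K)^{p^\infty}\neq\emptyset$, then $U(K)\neq\emptyset$.
\end{prop}

\begin{proof}
Let $(x_v)\in U(\A_K)^{p^\infty}$, and let $e$ run through the $3r$ invertible functions above. By Lemma \ref{kummer} and Proposition \ref{ideles} (2), there are $h\geq1$ and elements $g_e\in K^\times$ such that each $e(x_v)^h/g_e$ is a unit whose residue is a root of unity.

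Choose a finite extension $k'|k$ with $X(k')\neq\emptyset$. Then $X(k')$ is infinite, so $\kappa(v)$ embeds in $k'$ for infinitely many $v$. Let $w$ be the number of roots of unity in $k'$, and let $Z\subset U$ be the closed subscheme defined by the equations
$$e^{hw}=g_e^w.$$
Extend $Z\subset U$ to a closed immersion $\mathcal Z\subset\mathcal U$, given by the same equations, over a dense open $V\subset X$. For infinitely many $v$ the point $\bar x_v$ lies on $\mathcal Z$. The image of $\mathcal Z\to V$ is constructible and infinite, so it contains the generic point. Thus $Z$ has a point $z$ over $\overline K$. By Lemma \ref{radicals} all the coordinates $f_i(z)$ lie in $K$, whence $z\in U(K)$.
\end{proof}

\begin{theo}\label{cover}
Every $K$-variety $Y$ has a finite open covering $(U_i)$ such that $U(\A_K)^{p^\infty}\neq\emptyset$ implies $U(K)\neq\emptyset$ for every locally closed subvariety $U$ of one of the $U_i$. In particular, $Y(K)\neq\emptyset$ if and only if $U_i(\A_K)^{p^\infty}\neq\emptyset$ for some $i$.
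\end{theo}

\begin{proof}
By Proposition \ref{small} and quasi-compactness, it is enough to find a small open neighbourhood of a given point $y\in Y$. Take an affine neighbourhood of $y$ and generators $f_1,\dots,f_r$ of its coordinate ring. After adding suitable integers to the $f_i$, their values at $y$ differ from $0$, $1$ and $t$. Now invert the product of the functions $f_i(f_i-1)(f_i-t)$.

For the last assertion it remains to recall that rational points are orthogonal to all classes, by Weil reciprocity.
\end{proof}

For homogeneous spaces one open subset suffices. Compare Theorem 6.1 of \cite{hs}: at the price of using more classes, we need no assumption on the group, on the stabilizers or on the reduction of $X$.

\begin{cor}
Let $Y$ be a homogeneous space of a connected linear $K$-group, and $U\subset Y$ any nonempty small open subset. Then $Y(K)\neq\emptyset$ if and only if $U(\A_K)^{p^\infty}\neq\emptyset$.
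\end{cor}

\begin{proof}
A connected linear group in characteristic 0 is unirational. So if $Y(K)$ is nonempty, it is Zariski dense and meets $U$. The converse is Proposition \ref{small}.
\end{proof}

\section{A curve of genus one}\label{curve}

We now construct the curve of Theorem \ref{C}. Script letters denote schemes over $\calo$, and the corresponding italic letters their generic fibres.

Choose an elliptic scheme $\mathcal B$ over $\calo$, given by a Weierstrass equation. Its first coordinate defines a finite flat map $\mathcal B\to\P^1_\calo$ of degree 2, invariant under $-1$. Choose also a function on $X$ having a simple pole at some point, and view it as a map $X\to\P^1_k$. The algebra
$$K'=K\otimes_{k(\P^1)}k(B)$$
is a quadratic field extension of $K$ ramified at this pole. It is therefore the function field of a smooth projective geometrically integral $k$-curve $X'$. Write $\sigma$ for the nontrivial automorphism of $K'|K$. The projection $\phi:X'\to B$ is a point of $B(K')$ with $\sigma\phi=-\phi$.

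The curve $X'_{\bar k}$ dominates only countably many elliptic curves up to isomorphism, as these are quotients of its Jacobian. On the other hand, the Weierstrass equations over $\calo$ with the same reduction as that of $\mathcal B$ give uncountably many $j$-invariants. So we may choose an elliptic scheme $\mathcal E$ over $\calo$ {\em with the same special fibre as $\mathcal B$, and such that every morphism $X'_{\bar k}\to E_{\bar k}$ is constant}.

Fix an odd prime $\ell$ not dividing $p\deg\phi$. The identification of the special fibres lifts uniquely to an isomorphism $\iota:\mathcal B[\ell]\to\mathcal E[\ell]$ of finite \'etale group schemes. Let $\mathcal S$ be the quotient of $\mathcal B\times\mathcal E$ by the graph of $\iota$. We have homomorphisms
$$q:\mathcal S\to\mathcal B,\ (b,e)\mapsto\ell b,\qquad r:\mathcal S\to\mathcal E,\ (b,e)\mapsto\ell e,\qquad i:\mathcal B\to\mathcal S,\ b\mapsto(b,0).$$
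The map $q$ is smooth with kernel $\mathcal E$, the map $i$ identifies $\mathcal B$ with the kernel of $r$, and $qi=\ell$.

The fibre of $q$ above $\phi$ is a curve of genus one over $K'$. The involution $y\mapsto-\sigma y$ descends it to a curve $Y$ over $K$. Thus for a field $F\supset K$ we have
\begin{equation}\label{points}
Y(F)=\{y\in S(F\otimes_KK'):\ q(y)=\phi,\ \sigma y=-y\}.
\end{equation}
In other words, $Y$ is the base change to $K$ of the generic fibre of the Kummer surface $S/\{\pm1\}\to\P^1_k$.

\begin{lem}\label{nopoint}
The set $Y(K)$ is empty.
\end{lem}

\begin{proof}
A point of $Y(K)$ gives a morphism $y:X'\to S$ with $qy=\phi$. The composite $ry$ is constant. So over $\bar k$ the morphism $y$ is a translate of $i\circ\phi_1$ for some $\phi_1:X'_{\bar k}\to B_{\bar k}$. Then $\phi$ is a translate of $\ell\phi_1$, and $\ell^2$ divides $\deg\phi$. This contradicts the choice of $\ell$.
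\end{proof}

Nevertheless $q$ has sections modulo every power $p^c$. We indicate reduction modulo $p^c$ by a subscript $c$. By Drinfeld's rigidity lemma (\cite{katz}, Lemma 1.1.3), a homomorphism between the special fibres of two abelian schemes over $\calo/p^c$ lifts after multiplication by a sufficiently large power of $p$. So for all large $j$ with $p^j\equiv1\bmod\ell$ there is a homomorphism $\psi_j:\mathcal B_c\to\mathcal E_c$ inducing multiplication by $p^j$ on the common special fibre.

On the $\ell$-torsion $\psi_j$ coincides with $\iota$. The map $\mathcal B_c\to\mathcal S_c$ given by $b\mapsto(b,\psi_jb)$ therefore kills $\mathcal B_c[\ell]$, and can be written as $u_j\circ\ell$ for a homomorphism $u_j:\mathcal B_c\to\mathcal S_c$. We have $qu_j=1$ and $ru_j=\psi_j$. Setting $s_j=i-(\ell-1)u_j$, we obtain
\begin{equation}\label{sj}
qs_j=1,\qquad rs_j=-(\ell-1)\psi_j.
\end{equation}
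The reason for passing to $s_j$ is the next lemma, which holds for $p=2$ as well.

\begin{lem}\label{lift}
Let $R'$ be a $p$-adically complete noetherian $\calo$-algebra with an $\calo$-linear involution $\sigma$. Let $b\in\mathcal B(R')$ satisfy $\sigma b=-b$. There is a point $y\in\mathcal S(R')$ such that
$$q(y)=b,\qquad\sigma y=-y,\qquad y\equiv s_j(b)\bmod p^c.$$
\end{lem}

\begin{proof}
The fibre $q^{-1}(b)$ is smooth and projective over $R'$. So its point $u_j(b)$ over $R'/p^c$ lifts to a point $y_0$ over $R'$. We have $q(\sigma y_0)=-b$ and $\sigma y_0\equiv-u_j(b)\bmod p^c$. Hence
$$y=i(b)-\frac{\ell-1}{2}\,(y_0-\sigma y_0)$$
has the three properties.
\end{proof}

\section{Obstructions with bounded $p$-part}

In this section $Y$ is the curve just constructed.

\begin{theo}\label{bounded}
We have $Y(K)=\emptyset$, but $U(\A_K)^N\neq\emptyset$ for every nonempty open $U\subset Y$ and every supernatural number $N$ not divisible by $p^\infty$.
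\end{theo}

We begin by recalling two tools. The first is the usual rigidity argument (see \cite{sv}, \S3). Let $C$ be a smooth projective geometrically integral curve over a field $L$ of characteristic 0, and $D\subset C$ a finite reduced subscheme. Let $\pic(C,D)$ be the group of line bundles on $C$ trivialized along $D$. It is the quotient of the group of divisors on $C\setminus D$ by the divisors of functions equal to 1 on $D$.

\begin{lem}\label{rigid}
Let $y,y'$ be $L$-points of $C\setminus D$. If the class of $y-y'$ is divisible by $n$ in $\pic(C,D)$, then $\alpha(y)=\alpha(y')$ for all $\alpha\in H^3(C\setminus D,\mu_n^{\otimes2})$.
\end{lem}

\begin{proof}
Using corestriction, evaluation of $\alpha$ extends to a homomorphism from the divisors on $C\setminus D$ to $H^3(L,\mu_n^{\otimes2})$, a group killed by $n$. It suffices to show that it vanishes on $\dv(f)$ when $f$ is nonconstant and equals 1 on $D$. The open set $f^{-1}(\P^1\setminus\{1\})$ avoids $D$ and is finite and flat over the affine line $\P^1\setminus\{1\}$. The trace of $\alpha$ on this line is a constant class by homotopy invariance. So it has the same value at $0$ and at $\infty$, as required.
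\end{proof}

The second tool is patching. Let $\X$ be the normalization of $\P^1_\calo$ in $K$. Choose a finite set of closed points $P$ of its reduced special fibre which contains the singular points and meets every component. Let $W$ run through the connected components of the complement, and let $\xi$ stand for any of the $P$ or $W$.

As in \cite{hhk}, let $R_P$ be the completed local ring of $\X$ at $P$, and $R_W$ the $p$-adic completion of the ring of functions in $K$ that are regular at all points of $W$. Each branch $\wp$ of the special fibre at a point $P$ lies on the closure of a unique $W$. It defines a complete discrete valuation ring $R_\wp$ containing $R_P$ and $R_W$, whose closed point maps to the generic point of $W$. All these rings are $p$-adically complete noetherian domains over $\X$. Write $F_\xi$ and $F_\wp$ for their fraction fields. The Mayer--Vietoris theorem (\cite{hhk}, Theorem 3.1.3) gives an exact sequence
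\begin{equation}\label{mv}
H^3(K,\mu_n^{\otimes2})\to\prod_\xi H^3(F_\xi,\mu_n^{\otimes2})\to\prod_\wp H^3(F_\wp,\mu_n^{\otimes2}),
\end{equation}
where the second map is the difference of the two restrictions. Since $K$ has characteristic 0, this holds for every $n$.

\medskip
We now fix $U$ and $N$ as in the theorem and choose local points. By functoriality of (\ref{pairing}) we may shrink $U$. So we assume that the reduced subscheme $D=Y\setminus U$ is nonempty, and then $U$ is affine. Let $p^a$ be the largest power of $p$ dividing $N$, and put $c=a+2$. Set
$$\X'=\X\times_{\P^1_\calo}\mathcal B,\qquad\mathcal Y'=\mathcal S\times_{\mathcal B}\X',$$
where $\mathcal S$ maps to $\mathcal B$ by $q$. The scheme $\X'$ is finite and flat of degree 2 over $\X$, with fibre $\spec K'$ over the generic point. Both $\sigma$ and $\phi$ extend to it. The scheme $\mathcal Y'$ is a smooth projective curve over $\X'$ extending $Y_{K'}$, and it carries the involution $\tau=(-1,\sigma)$.

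Let $\eta$ be a generic point of the special fibre of $\X$. The closure $\mathcal D_\eta$ of $D_{K'}$ in $\mathcal Y'\times_\X\spec\calo_{\X,\eta}$ is stable under $\tau$. It is finite over the discrete valuation ring $\calo_{\X,\eta}$, so it has finitely many points.

A point $\eta'\in\X'$ above $\eta$ maps to the generic point of the special fibre of $\mathcal B$, because $\X\to\P^1_\calo$ is finite. Hence $\phi(\eta')$ has infinite order. By (\ref{sj}), the points $s_j(\phi(\eta'))$ of the fibre of $\mathcal Y'$ at $\eta'$ have distinct images under $r$ for distinct $j$. We may therefore fix $j$ such that
\begin{equation}\label{avoid}
s_j(\phi(\eta'))\notin\mathcal D_\eta\qquad\text{for all }\eta\text{ and all }\eta'\text{ above }\eta.
\end{equation}

For each $\xi$, apply Lemma \ref{lift} to the point $\phi$ over the coordinate ring of $\X'\times_\X\spec R_\xi$. In view of (\ref{points}) we obtain a point $y_\xi\in Y(F_\xi)$.

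\begin{prop}\label{branches}
The points $y_\xi$ lie in $U$. If $\wp$ is a branch at $P$ lying on the closure of $W$, then $\alpha(y_P)=\alpha(y_W)$ in $H^3(F_\wp,\mu_n^{\otimes2})$ for all $n$ dividing $N$ and all $\alpha\in H^3(U,\mu_n^{\otimes2})$.
\end{prop}

\begin{proof}
Put $L=F_\wp$ and $L'=L\otimes_KK'$. Let $\eta$ be the generic point of $W$. Denote by $\spec R'$, $\mathcal C$ and $\mathcal D$ the base changes of $\X'$, $\mathcal Y'$ and $\mathcal D_\eta$ to $R_\wp$.

The points $y_P$ and $y_W$ define $\tau$-stable sections of the smooth projective curve $\mathcal C\to\spec R'$. Both reduce to $s_j(\phi)$ modulo $p^c$. By (\ref{avoid}) they are disjoint from $\mathcal D$. Since every $\xi$ is adjacent to a branch, this proves the first assertion.

Let $\mathcal I$ be the ideal of $\mathcal D$, and $\mathcal L=\calo_{\mathcal C}(y_P-y_W)$. This line bundle has a canonical trivialization away from the two sections, in particular near $\mathcal D$. It also has one modulo $p^c$, because the two relative Cartier divisors coincide there. These trivializations agree where both are defined. They therefore trivialize $\mathcal L$ on the closed subscheme defined by $p^c\mathcal I$. On the $p$-adic formal completion $\widehat{\mathcal C}$ we obtain a $\tau$-invariant class
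$$\lambda\in H^1_{\rm Zar}(\widehat{\mathcal C},1+p^c\mathcal I).$$

The structure sheaf of $\widehat{\mathcal C}$ has no $p$-torsion, and $p^c/n\in p^2\Z_p$. So the formula $u\mapsto\exp(n^{-1}\log u)$ defines a $\tau$-equivariant homomorphism of sheaves
$$1+p^c\mathcal I\to1+p^2\mathcal I$$
whose $n$-th power is the inclusion. The image of $\lambda$ gives a formal line bundle trivialized along $\mathcal D$. Its isomorphism class is $\tau$-invariant, and its $n$-th power is $\mathcal L$ with its given trivialization.

By Grothendieck's existence theorem this bundle and these isomorphisms are algebraic. Inverting $p$, we find a $\tau$-invariant element of $\pic(Y_{L'},D_{L'})$ whose $n$-th multiple is the class of $y_P-y_W$. As $D$ is nonempty, line bundles trivialized along $D$ have no nontrivial automorphisms. Descent along the quadratic \'etale algebra $L'|L$ therefore gives
$$\pic(Y_{L'},D_{L'})^\tau=\pic(Y_L,D_L).$$
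So the class of $y_P-y_W$ is divisible by $n$ in $\pic(Y_L,D_L)$, and Lemma \ref{rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The first assertion is Lemma \ref{nopoint}. For the second, we turn the $y_\xi$ into an adelic point.

The closure in $\X$ of a closed point $v\in X$ is local and finite over $\calo$. It meets the special fibre in one point, which belongs to a unique $\xi=\xi(v)$. Its infinitesimal neighbourhoods are also finite over $\calo$, hence complete, so they are unchanged by base change to $R_\xi$. Thus $v$ defines a prime ideal $\mathfrak p_v$ of height one in $R_\xi$ at which the completed local ring is $\calo_v$. This gives a $K$-embedding $F_\xi\subset K_v$. Let $x_v\in U(K_v)$ be the image of $y_{\xi(v)}$.

The primes $\mathfrak p_v$ are pairwise distinct, and a nonzero element of $R_\xi$ lies in only finitely many primes of height one. So the affine coordinates of $x_v$ are integral for almost all $v$, and $(x_v)\in U(\A_K)$.

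Finally, let $n$ divide $N$ and let $\alpha\in H^3(U,\mu_n^{\otimes2})$. By Proposition \ref{branches} and sequence (\ref{mv}), there is a class $\beta\in H^3(K,\mu_n^{\otimes2})$ restricting to $\alpha(y_\xi)$ for every $\xi$. Its image over $K_v$ is $\alpha(x_v)$ for every $v$. Weil reciprocity gives $\sum_v\inv_v\,\alpha(x_v)=0$, so $(x_v)\in U(\A_K)^N$.
\end{proof}

On the projective curve itself a compactness argument removes the restriction on $N$.

\begin{cor}\label{proper}
The set $Y(\A_K)^\infty$ is nonempty.
\end{cor}

\begin{proof}
The Jacobian $J$ of $Y$ becomes constant over $K'$, so it has good or additive reduction at each $v$. Since $\kappa(v)$ has characteristic 0, the group $J(K_v)$ is an extension of a compact $p$-adic Lie group, possibly finite, by a divisible group. It is therefore quasi-compact for the topology defined by the subgroups $nJ(K_v)$. Transport this topology to the nonempty torsor $Y(K_v)$. Then $Y(\A_K)=\prod_vY(K_v)$ is quasi-compact.

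By Lemma \ref{rigid} with $D=\emptyset$, a class in $H^3(Y,\mu_n^{\otimes2})$ is constant on the orbits of $nJ(K_v)$. It vanishes on $Y(K_v)$ for almost all $v$, because $Y$ is proper and $H^3(\calo_v,\mu_n^{\otimes2})=0$. So the adelic points orthogonal to it form a closed set. By Theorem \ref{bounded} any finitely many of these closed sets have a common point. Hence they all do.
\end{proof}

\begin{rema}\label{lc}\rm
Harari and Szamuely attach to a variety $U$ with adelic points a homomorphism $\rho_U:H^3_{\rm lc}(U,\Q/\Z(2))\to\Q/\Z$. It is obtained by evaluating everywhere locally constant classes at an arbitrary adelic point. Each such class comes from some finite level $n$. Theorem \ref{bounded} thus shows that $\rho_U=0$ for every nonempty open $U\subset Y$, including the small ones, although $U(K)=\emptyset$. So Theorems \ref{subtori} and \ref{cover} become false if only locally constant classes are allowed.
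\end{rema}

\begin{thebibliography}{99}
\bibitem{ctps} J.-L. Colliot-Th\'el\`ene, R. Parimala, V. Suresh, Lois de r\'eciprocit\'e sup\'erieures et points rationnels, {\em Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{cs} D. Corwin, T. Schlank, Brauer and \'etale homotopy obstructions to rational points on open covers, arXiv:2006.11699.
\bibitem{hss} D. Harari, C. Scheiderer, T. Szamuely, Weak approximation for tori over $p$-adic function fields, {\em Int. Math. Res. Not.} (2015).
\bibitem{hs} D. Harari, T. Szamuely, Local-global questions for tori over $p$-adic function fields, {\em J. Algebraic Geom.} 25 (2016).
\bibitem{hv1} D. Harari, J. F. Voloch, The Brauer--Manin obstruction for integral points on curves, {\em Math. Proc. Cambridge Philos. Soc.} 149 (2010).
\bibitem{hv2} D. Harari, J. F. Voloch, Descent obstructions and Brauer--Manin obstruction in positive characteristic, {\em J. Inst. Math. Jussieu} 12 (2013).
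\bibitem{hhk} D. Harbater, J. Hartmann, D. Krashen, Local-global principles for Galois cohomology, {\em Comment. Math. Helv.} 89 (2014).
\bibitem{katz} N. M. Katz, Serre--Tate local moduli, in {\em Surfaces alg\'ebriques}, Lecture Notes in Math. 868, Springer, 1981.
\bibitem{linh} Nguyen Manh Linh, Arithmetics of homogeneous spaces over $p$-adic function fields, {\em J. London Math. Soc.} 109 (2024).
\bibitem{mattuck} A. Mattuck, Abelian varieties over $p$-adic ground fields, {\em Ann. of Math.} 62 (1955).
\bibitem{poonen} B. Poonen, Insufficiency of the Brauer--Manin obstruction applied to \'etale covers, {\em Ann. of Math.} 171 (2010).
\bibitem{sv} A. Suslin, V. Voevodsky, Singular homology of abstract algebraic varieties, {\em Invent. Math.} 123 (1996).
\bibitem{tian} Y. Tian, Cohomological obstructions for varieties over $p$-adic function fields, arXiv:2606.27699.
\bibitem{witt} O. Wittenberg, Some aspects of rational points and rational curves, arXiv:2111.00504.
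\end{thebibliography}
\end{document}
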